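\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title{Virtually Haken fillings and three-fold covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an orientable surface bundle over the circle whose fiber has
positive genus and non-empty connected boundary. Cooper and Walsh proved that
$M$ has infinitely many virtually Haken Dehn-fillings, provided it is not a
semi-bundle. We give a short proof by classical cut-and-paste topology. It uses
no hyperbolic geometry, and it applies to semi-bundles as well.
\end{abstract}

\maketitle

\section{Introduction}

Unless the context says otherwise, \emph{manifolds} are three-dimensional,
compact, connected and oriented, and surfaces in them are oriented and properly
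embedded. By a \emph{bundle} we mean a surface bundle over the circle. A closed
connected surface is \emph{essential} if it is incompressible and is neither a
sphere nor boundary-parallel. A closed irreducible manifold containing such a
surface is \emph{Haken}, and any manifold it finitely covers is \emph{virtually
Haken}.

Cooper and Long \cite{CL} found many virtually Haken fillings of atoroidal Haken
manifolds with torus boundary that are not bundles. For bundles, Cooper and
Walsh \cite[Theorem 1]{CW1} proved the following, under the additional
hypothesis that $M$ is not a semi-bundle (a union of two twisted $I$--bundles
along their $\partial I$--bundles).

\begin{theorem}\label{main}
Let $M\ne S^1\times D^2$ be a bundle whose fiber $F$ has a single boundary
component. Then $M(\gamma)$ is virtually Haken for infinitely many slopes
$\gamma$ on $\partial M$.
\end{theorem}

Only the proof is new. The sequel \cite{CW2} uses representation theory to
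reach the same conclusion for every one-cusped hyperbolic manifold, and the
virtually Haken conjecture itself has since been settled, by far deeper
methods, by Agol \cite{Agol}.

The proof in \cite{CW1} starts from a surface in a cover with two boundary
tori. That surface may be a fiber, which leads to four cases and to the theory
of semi-bundles. Closed surfaces are then obtained from Thurston's
hyperbolization theorem and two theorems of Wu \cite{Wu}, on tubing and on
filling, whose proofs use minimal surfaces. Separate arguments or citations
handle toroidal manifolds, Seifert fibered manifolds, and the irreducibility of
the fillings and their covers. None of this is needed here. We use duality, the
loop and sphere theorems, and two classical facts about products, stated in
Section~\ref{sec2}.

The main idea is to use the fiber itself to control Dehn-filling. If a closed
essential surface in a bundle compresses after filling, or the filling is
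reducible, then the bundle contains a punctured disc or sphere. Counting its
arcs of intersection with a fiber restricts the filling slopes
(Lemma~\ref{fill}). It remains to find a cover of $M$ which contains a closed
essential surface and to which enough slopes lift. A cover with \emph{three}
boundary tori contains a surface that misses one of them (Lemma~\ref{three}),
and a cyclic cover dual to this surface has both properties.

Several ingredients come from earlier work. Lemma~\ref{three} is essentially
\cite[Corollary 1.4]{CW2}, where it is deduced from group determinants with the
remark that a direct proof is easy. Masters \cite{Masters} avoided semi-bundles
in the same way for once-punctured torus bundles, and then applied hyperbolic
Dehn surgery and the methods of \cite{CL}. Lemma~\ref{closed} is a version of
the compression arguments of Freedman and Freedman \cite{FF} and of Cooper,
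Long and Reid \cite{CLR}. Lemma~\ref{fill} takes the place of
\cite[Theorem 5.3]{Wu}. Its proof uses two standard devices from the study of
intersecting surfaces, the parity rule and the annulus formed by two arcs
parallel in both surfaces; see Gordon and Litherland \cite{GL} and Culler,
Gordon, Luecke and Shalen \cite{CGLS}. The use of covers of coprime degrees to
lift slopes is from \cite{CW1}. All three lemmas are proved below.

\section{Bundles and closed surfaces}\label{sec2}

A path in $X$ with endpoints on $\partial X$ is \emph{essential} if it is not
homotopic, rel endpoints, into $\partial X$. Suppose that $X$ is an irreducible
manifold with incompressible boundary and that $T$ is a torus component of
$\partial X$. Then $X$ is aspherical by the sphere theorem, and the following
hold.
\begin{itemize}
\item[(A)] If $\pi_1T$ has finite index in $\pi_1X$ and $\partial X\neq T$,
then $X\cong T\times I$ (Hempel \cite[Theorem 10.5]{Hempel}).
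\item[(B)] An incompressible annulus with boundary in $T$ whose spanning arc is
not essential is boundary-parallel. (By asphericity the annulus is homotopic
into $T$ rel boundary, so Waldhausen \cite[Lemma 5.3]{Wald} applies.)
\end{itemize}

\begin{lemma}\label{closed}
Suppose that $P$ is an irreducible manifold bounded by incompressible tori. Let
$S\subset P$ be an incompressible surface, possibly disconnected, with no
sphere components and with $[S]\neq0$ in $H_2(P,\partial P)$. If $S$ misses
more than $1+b_1(S)$ components of $\partial P$, then $P$ contains a closed
essential surface.
\end{lemma}

\begin{proof}
Cut $P$ along $S$, and then along compressing discs for the boundary until none
remain. Say $e$ discs are used and the pieces are $Q_1,\dots,Q_r$. Each piece
is irreducible, has incompressible boundary, and is $\pi_1$--injective in $P$.
We have $r\le 1+b_0(S)+e$ and $\sum\chi(Q_i)=\chi(S)+e$, so
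$$\sum_i\bigl(1-\chi(Q_i)\bigr)\ \le\ 1+b_0(S)-\chi(S)\ \le\ 1+b_1(S).$$
A ball contributes $0$ to this sum and any other piece contributes at least
$1$. The tori missed by $S$ are incompressible, so the discs miss them too.
Hence some piece $Q$ contains two of these tori.

Shrink $Q$ slightly so that each component of $\partial Q$ either is a
component of $\partial P$ or lies in the interior of $P$. Those of the second
kind are incompressible in $P$ and are not spheres. If one is
boundary-parallel, the collar it cuts off lies on the side away from $Q$,
because $Q$ contains two components of $\partial P$. So if all of them are
boundary-parallel then $P$ is $Q$ with collars attached, and every loop in $P$
can be homotoped off $S$. This contradicts $[S]\ne0$.
\end{proof}

\noindent\textbf{Definitions}\quad We regard a \emph{slope} on a torus $T$ as a
primitive element of $H_1(T)$ up to sign, and write
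$\Delta(\alpha,\beta)=|\alpha\cdot\beta|$. If $\gamma=(\gamma_T)$ consists of
one slope on each torus $T\subset\partial P$, then $P(\gamma)$ is the
corresponding Dehn-filling. Two disjoint arcs in a surface are \emph{parallel}
if they are opposite sides of a rectangle whose other two sides lie in the
boundary. For oriented arcs we also require that they run in the same direction
along the rectangle.

\medskip
Recall that a bundle whose fiber has negative Euler characteristic is
irreducible, and that its boundary consists of incompressible tori.

\begin{lemma}\label{fill}
Suppose that $P$ is a bundle with non-empty boundary, that its fiber $G$ has
$\chi(G)<0$, and that $P$ contains a closed essential surface $\Sigma$. For
each torus $T\subset\partial P$ let $\lambda_T$ be the slope of $G\cap T$. Then
there is a constant $L$ such that, whenever $P(\gamma)$ is not Haken, some
torus $T\subset\partial P$ carries a slope $\beta$ with
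$$\Delta(\beta,\lambda_T)\le L\qquad\text{and}\qquad
\Delta(\beta,\gamma_T)\le L.$$
\end{lemma}

\begin{proof}
Make $\Sigma$ transverse to $G$, and let $X$ and $G'$ be the results of cutting
$P$ and $G$ along $\Sigma$. Each component of $X$ is irreducible and has
incompressible boundary. Since $G'$ is compact there is $C\ge1$ such that any
family of disjoint oriented essential arcs in $G'$ falls into at most $C$
parallelism classes. We show that $L=24C$ works.

\medskip
\noindent\textbf{Step 1}\quad \emph{Let $a$ be an essential path in $X$
starting on a torus $T\subset\partial P$. Then the group
$$Z(a)=\{\,v\in\pi_1T\ :\ a^{-1}va\text{ is homotopic into $\partial X$ rel
basepoint}\,\}$$
is cyclic.}

\smallskip
Otherwise $Z(a)\cong\Z^2$. Let $X_0$ be the component of $X$ containing $T$ and
let $\hat X\to X_0$ be the cover with fundamental group $Z(a)$. Lift $a$
starting at the basepoint. The boundary components of $\hat X$ at the two ends
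of the lift each carry all of $\pi_1\hat X$. Being $\pi_1$--injective they are
tori, and they are distinct because $a$ is essential. Since $\hat X$ is
aspherical, $H_2(\hat X)\cong\Z$, so the classes of these tori are linearly
dependent. Thus $H_3(\hat X,\partial\hat X)\neq0$ and $\hat X$ is compact. So
$\pi_1T$ has finite index in $\pi_1X_0$. As $\partial X_0$ also contains a copy
of $\Sigma$, fact (A) shows that $\Sigma$ is boundary-parallel, a
contradiction.

\medskip
Now suppose that $P(\gamma)$ is not Haken. Then the result of cutting
$P(\gamma)$ along $\Sigma$ contains either a sphere that bounds no ball or a
compressing disc for its boundary. Among all such spheres and discs choose one,
$\hat D$, meeting the filling solid tori in the least number $n$ of meridian
discs. Then $n\ge1$. Put $D=\hat D\cap X$, and call the $n$ components of
$\partial D$ that lie on $\partial P$ the \emph{inner circles}.

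\medskip
\noindent\textbf{Step 2}\quad \emph{Every arc in $D$ joining distinct
components of $\partial D$ is essential in $X$.}

\smallskip
A compression of $D$ in $X$ would turn $\hat D$ into a disc with the same
boundary, or into two spheres of which at least one bounds no ball. Either way
$n$ would decrease. So $D$ is incompressible, hence $\pi_1$--injective. Suppose
that an arc as above is not essential. Then it joins two inner circles on the
same torus. Based using the arc, these circles commute in $\pi_1X$ and
therefore in the free group $\pi_1D$. This forces $D$ to be an annulus and
$\hat D$ a sphere. By (B) we can isotope $\hat D$ into a filling solid torus,
where it bounds a ball, a contradiction.

\medskip
\noindent\textbf{Step 3}\quad \emph{Counting arcs.}

\smallskip
Give $\partial P$ a flat metric in which $\partial G$ is geodesic. Isotope $D$
so that its inner circles are geodesics and it is transverse to $G'$. Since $G$
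is a fiber, its boundary curves on any one torus are coherently oriented. So a
given inner circle always crosses $\partial G$ with the same sign. The two ends
of an arc of $D\cap G'$ have opposite signs, so no such arc has both ends on
the same inner circle. By Step~2, every arc of $D\cap G'$ that meets an inner
circle is essential in $X$, and hence in $G'$.

The planar surface $D$ has at most $n+1$ boundary components, so by Euler's
formula these arcs fall into at most $3n$ parallelism classes in $D$. Therefore
some inner circle $c$ meets at most six classes. Let $T$ be the torus
containing $c$, let $\ell$ be a component of $G\cap T$, and put
$$q=|c\cap\ell|=\Delta(\gamma_T,\lambda_T).$$
If $q\le 6C$, take $\beta=\lambda_T$. Otherwise consider the $q$ arcs of
$D\cap G'$ that start at the points of $c\cap\ell$, oriented away from $c$.
Among them are $s\ge q/(6C)>1$ arcs $a_1,\dots,a_s$ that are mutually parallel,
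as oriented arcs, both in $D$ and in $G'$.

For $i>1$ the two rectangles between $a_1$ and $a_i$, one in $D$ and one in
$G'$, fit together to form a singular annulus with both ends on $\partial X$.
Its initial end is a loop $v_i\in Z(a_1)$, which runs along $c$ from the start
of $a_1$ to the start of $a_i$ and returns along $\ell$. Put $v_1=0$. In
$H_1(T;\R)$ we have
$$v_i=x_i\gamma_T+y_i\lambda_T\qquad\text{with } |x_i|,|y_i|<1.$$
Hence $|v_i\cdot\lambda_T|<q$ and $|v_i\cdot\gamma_T|<q$. The $v_i$ are
distinct, since $x_i$ determines the point of $c$ at which $a_i$ starts. By
Step~1 they are integer multiples of a single slope $\beta$. So one of them is
$h\beta$ with
$$|h|\ \ge\ \frac{s-1}{2}\ \ge\ \frac s4\ \ge\ \frac qL.$$
It follows that $\Delta(\beta,\lambda_T)$ and $\Delta(\beta,\gamma_T)$ are both
less than $q/|h|\le L$.
\end{proof}

\section{Virtually Haken fillings}\label{sec3}

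\begin{lemma}\label{three}
Suppose that $W$ is a manifold with boundary a torus, and that $N\to W$ is a
three-fold cyclic cover with three boundary tori $T_1,T_2,T_3$. Identify each
$T_i$ with $\partial W$ by the covering map. Then there are an epimorphism
$\phi\colon\pi_1N\to\Z$ and a class $u\in H^1(\partial W;\Z)$ such that $\phi$
restricts to $u$, $-u$ and $0$ on $T_1$, $T_2$ and $T_3$ respectively.
\end{lemma}

\begin{proof}
Let $\omega$ be the cup product pairing on the plane $V=H^1(\partial W;\Q)$.
Let $K$ be the image of $H^1(N;\Q)$ in $H^1(\partial N;\Q)=V^3$. By duality,
$\dim K=3$ and $\omega\oplus\omega\oplus\omega$ vanishes on $K$. Also $K$ is
invariant under the cyclic shift $\tau$ of $V^3$, which is induced by a
covering transformation.

The fixed space of $\tau$ has dimension two, so there is $x\in K$ with
$y=x-\tau x\ne0$. Write $y=(a,b,c)$. Then $a+b+c=0$, and pairing $y$ with
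$\tau y=(b,c,a)$ gives
$$0=\omega(a,b)+\omega(b,c)+\omega(c,a)=3\,\omega(a,b).$$
So $a,b,c$ lie on one line $\Q u\subset V$. The vectors $y$ and $\tau y$ are
independent, since $\tau y\neq y$ and $1$ is the only rational eigenvalue of
$\tau$. They therefore span the plane of triples in $(\Q u)^3$ with sum zero.
Thus $(u,-u,0)$ is the restriction of a class in $H^1(N;\Q)$. Rescale this
class, and $u$ with it, to be integral and primitive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The fiber $F$ is orientable and is not a disc, so it has positive genus. Write
$\pi_1M=\pi_1F\rtimes\langle t\rangle$, where $t$ and $\lambda=\partial F$
generate $\pi_1\partial M$. Let $m$ be the order of the monodromy acting on
$H_1(F;\Z_3)$, and let $W\to M$ be the cover with group
$\pi_1F\rtimes\langle t^m\rangle$. Its boundary is a single torus. Choose an
epimorphism $\pi_1F\to\Z_3$. It is invariant under conjugation by $t^m$, so it
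extends to $\pi_1W$ with $t^m\mapsto0$. It also kills $\lambda$, which is a
product of commutators. The resulting three-fold cover $N\to W$ therefore has
three boundary tori. Take $\phi$ and $u$ from Lemma~\ref{three}.

Represent $\phi$ by a map $N\to S^1$ that is constant on $T_3$. Compressing the
preimage of a regular value and discarding spheres gives an incompressible
surface $S$ dual to $\phi$ and disjoint from $T_3$. Fix an integer
$k>1+b_1(S)$ coprime to $m$, and let $P\to N$ be the $k$--fold cyclic cover
with group $\phi^{-1}(k\Z)$. Then $P$ is a bundle whose fiber covers $F$. A
lift of $S$ to $P$ is dual to the non-zero class $\phi/k$, and it misses the
$k$ lifts of $T_3$. By Lemma~\ref{closed}, $P$ contains a closed essential
surface. Let $L$ be the constant given by Lemma~\ref{fill}.

Next we find slopes that lift to $P$. For each torus $T\subset\partial P$
regard $H_1(T)$ as a subgroup of $H_1(\partial M)$. This subgroup is
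$H_1(\partial W)$ if $T$ lies over $T_3$, and otherwise it is
$$\Lambda=\{\,v\in H_1(\partial W)\ :\ u(v)\equiv0 \bmod k\,\}.$$
The groups $H_1(\partial M)/H_1(\partial W)\cong\Z_m$ and
$H_1(\partial W)/\Lambda\le\Z_k$ are cyclic of coprime orders. So
$H_1(\partial M)/\Lambda$ is cyclic, of order $d$ say, and $H_1(\partial M)$
has a basis $\alpha,\delta$ with $\Lambda=\langle\alpha,d\delta\rangle$. Adding
$d\delta$ to $\alpha$ if necessary, we arrange that $\alpha\cdot\lambda\ne0$.
Then, adding a multiple of $\alpha$ to $\delta$, we arrange that
$$|\delta\cdot\lambda|>dL.$$
The slopes $\gamma_j=\alpha+jd\delta$, for $j\in\Z$, are distinct and lie in
$\Lambda$. So each lifts to every torus of $\partial P$, and filling $P$ along
these lifts gives a finite cover $P_j$ of $M(\gamma_j)$.

Suppose that $P_j$ is not Haken, and take $T$ and $\beta$ from
Lemma~\ref{fill}. The inclusion $H_1(T)\subset H_1(\partial M)$ multiplies
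intersection numbers by its index, which is at most $d$, and it takes
$\lambda_T$ to a non-zero multiple of $\lambda$. So on $\partial M$ we have
$$|\beta\cdot\lambda|\le dL\qquad\text{and}\qquad|\beta\cdot\gamma_j|\le dL.$$
By the first inequality the non-zero class $\beta$ is not a multiple of
$\delta$, so $|\beta\cdot\delta|\ge1$. Write $\alpha=x\lambda+y\delta$ with
$x,y\in\Q$. Then $(y+jd)\delta=\gamma_j-x\lambda$, and pairing with $\beta$
gives
$$|y+jd|\ \le\ |\beta\cdot\gamma_j|+|x|\,|\beta\cdot\lambda|\ \le\ (1+|x|)\,dL.$$
Since $x$, $y$, $d$ and $L$ do not depend on $j$, this holds for only finitely
many $j$. For all other $j$ the cover $P_j$ is Haken, and so $M(\gamma_j)$ is
virtually Haken.
\end{proof}

\end{document}
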